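\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{On counting $K_{3,3}$-minor-free graphs by stationary values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the asymptotic estimates of Gerke, Gim\'enez,
Noy and Wei{\ss}l for labelled $K_{3,3}$-minor-free graphs, including
the connected, $2$-connected and edge maximal ones. The generating
functions involved are stationary values of simple expressions. This
yields their dominant singular terms at once, with no explicit
integration and no computer algebra. The limit laws, and the estimates
for graphs excluding $K_{3,3}$ plus an edge, follow from the same
argument.
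\end{abstract}

\section{Introduction}

A graph is $K_{3,3}$-minor-free if none of its minors is isomorphic to
$K_{3,3}$, and it is maximal if this property is lost whenever an edge
is added. Let $g_n$, $c_n$, $b_n$ and $m_n$ count the arbitrary,
connected, $2$-connected and maximal simple $K_{3,3}$-minor-free graphs
on $n$ labelled vertices. By a theorem of Norine et al.~\cite{nstw},
these numbers are at most $c^nn!$ for some constant $c$. Precise
estimates were first known in the planar case, from Tutte~\cite{t62}
for triangulations, Bender, Gao and Wormald~\cite{bgw} for
$2$-connected graphs, and Gim\'enez and Noy~\cite{gn} for all planar
graphs. Gerke, Gim\'enez, Noy and Wei{\ss}l~\cite{ggnw} then showed that
\begin{align*}
g_n&\sim\alpha_g\,n^{-7/2}\rho_g^{-n}\,n!, &
c_n&\sim\alpha_c\,n^{-7/2}\rho_c^{-n}\,n!,\\
b_n&\sim\alpha_b\,n^{-7/2}\rho_b^{-n}\,n!, &
m_n&\sim\alpha_m\,n^{-7/2}\rho_m^{-n}\,n!.
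\end{align*}

Their proof integrates the generating functions of edge-rooted graphs in
closed form and expands the results to fifth order with {\sc Maple}.
Several analytic steps are delegated to \cite{bgw,gn}. Later work has
improved parts of this scheme. Chapuy, Fusy, Kang and
Shoilekova~\cite{cfks} replace the integrations by the dissymmetry
theorem and a bijection for maps, but do not treat the analytic step.
Stufler~\cite{stufler} passes from $2$-connected to connected planar
graphs by large deviation estimates. The closest work to ours is the
general theory of Gim\'enez, Noy and Ru\'e~\cite{gnr} for classes with
given $3$-connected components. There the expansions are computed level
by level with indeterminate coefficients, and one must then decide which
of several regimes a given class belongs to. Maximal graphs lie outside
that theory.

In this paper we prove the four estimates by one argument. We obtain
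formulas for all the constants, which evaluate to
\begin{gather*}
\alpha_g\doteq0.42643\cdot10^{-5},\quad
\alpha_c\doteq0.41076\cdot10^{-5},\quad
\alpha_b\doteq0.37074\cdot10^{-5},\quad
\alpha_m\doteq0.40554\cdot10^{-4},\\
\rho_g^{-1}=\rho_c^{-1}\doteq27.22935,\qquad
\rho_b^{-1}\doteq26.18659,\qquad \rho_m^{-1}\doteq9.49612 .
\end{gather*}
The two values for maximal graphs differ from those in the arXiv version
of \cite{ggnw}, for reasons given at the end of Section~\ref{sec:max}.

The idea is as follows. The equations for rooted graphs say that a
certain function $W$ is stationary, and the value of $W$ at the
stationary point counts unrooted graphs. An error of order $X^3$ in a
stationary point changes the value only by $O(X^6)$. Hence the singular
term of order $X^5$ can be read off from $W$ directly. It remains to
check three inequalities, and each has enough slack to be checked by
hand. Besides the classical decompositions, we use only two exact
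formulas for rooted maps. We assume no asymptotic result about graphs or
maps, and no proof depends on a numerically computed constant.

Several ingredients are known. Proposition~\ref{prop:fix} is a variant of
the transfer of $3/2$-singularities through an implicit equation in
Drmota~\cite[Chapter~2]{drmota}. Equations~\eqref{eq:max} are those of
\cite{ggnw}, and the parameter $t$ of Section~\ref{sec:general} comes
from \cite{bgw}. The expression for $B$ in Lemma~\ref{lem:W} is
equivalent to ones in \cite{gnr,cfks}, and the shape of its singular
coefficient was found by computation in \cite{gnr}. That tree-like
decompositions give stationary values, or Legendre transforms, is
familiar in physics; see for instance \cite{jkm}. Our contribution is to
use stationarity in place of the expansions, to treat maximal graphs in
the same way, and to verify all hypotheses by elementary means.

Section~\ref{sec:tool} contains the analytic argument. It is applied to
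maximal graphs in Section~\ref{sec:max}, and twice in
Section~\ref{sec:general}, where we also prove the limit laws.
Section~\ref{sec:plus} deals with the graph $K_{3,3}^+$ obtained by
adding an edge to $K_{3,3}$. The appendix evaluates the constants.

Generating functions of graphs are exponential, with $x$ marking vertices
and $y$ or $z$ marking edges. Variables used as subscripts denote partial
derivatives, and $C^\bullet=xC_x$. We use two facts about minors.
\begin{itemize}
\item[(W)] A $3$-connected graph is $K_{3,3}$-minor-free if and only if
it is planar or $K_5$ (Wagner~\cite{wagner}, Hall~\cite{hall}).
\item[(S)] Since $K_{3,3}$ is $3$-connected, gluing two
$K_{3,3}$-minor-free graphs along a clique with at most two vertices
gives a $K_{3,3}$-minor-free graph.
\end{itemize}

\section{Singular expansions of stationary values}\label{sec:tool}

Let $k\in\{3,5\}$, $\rho>0$ and $X=\sqrt{1-x/\rho}$. A power series
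$f(x)$ has \emph{type $k/2$ at $\rho$} if it is analytic for
$|x|\le\rho$, $x\ne\rho$, and near $\rho$ equals a convergent series
$\sum f_jX^j$ with no odd power below $X^k$. For type $5/2$, the function
$f-f_5X^5-f_7X^7$ has four continuous derivatives on the circle
$|x|=\rho$. Its coefficients are therefore $O(n^{-4}\rho^{-n})$, and
\begin{equation}\label{eq:darboux}
[x^n]f=\Bigl(-\frac{15f_5}{8\sqrt\pi}+O(n^{-1/2})\Bigr)n^{-7/2}\rho^{-n}.
\end{equation}
This is Darboux's method~\cite[Chapter~VI]{fs}.

For two variables, fix a point $p=(\rho,z_0)$ with positive coordinates
and a real analytic function $\Lambda$ such that $\Lambda(p)=0$, and
$\Lambda_x\le0$, $\Lambda_z<0$ near $p$. Call the real points near $p$
with $\Lambda>0$ \emph{interior}. A power series $\Psi(x,z)$ has
\emph{type $k/2$ at $p$} if at interior points it converges absolutely
and equals $a+b\Lambda^{k/2}$, with $a$ and $b$ analytic at $p$.

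Such a series is analytic for $|x|\le\rho$, $|z|<z_0$. Type $5/2$ implies
type $3/2$, and type $3/2$ is preserved by sums, products and
exponentials. If $\Psi(x,0)=0$, then $\Psi$ has type $5/2$ exactly when
$\Psi_z$ has type $3/2$, as one sees by using $\Lambda$ as a local
coordinate in place of $z$.

\begin{prop}\label{prop:fix}
Let $\Phi(x,z)$ have nonnegative coefficients and type $3/2$ at $p$, with
$\Phi(0,z)$ constant. Suppose that the power series solution of
$f=\Phi(x,f)$ has two consecutive nonzero coefficients, and that
\[
\Phi(p)=z_0,\qquad \Phi_z(p)<1 .
\]
Then $f(\rho)=z_0$, and $\Psi(x,f(x))$ has type $3/2$ at $\rho$ for every
$\Psi$ of type $3/2$ at $p$. Moreover
$\Lambda(x,f(x))=\mu X^2+O(X^3)$ with $\mu>0$.
\end{prop}

\begin{proof}
The iterates of $\Phi(x,\cdot)$ starting from $0$ increase
coefficientwise to $f$, and by induction they are at most $z_0$ at
$x=\rho$. So $f(\rho)$ is a fixed point of $\Phi(\rho,\cdot)$ in
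$[0,z_0]$. The slope there is less than $1$, whence $f(\rho)=z_0$.

If $|x|\le\rho$ and $x\ne\rho$, the two consecutive coefficients force
$|f(x)|<z_0$. Thus $\Phi$ and $\Psi$ are analytic at $(x,f(x))$, and
$|\Phi_z|<1$ there. By the implicit function theorem, $f$ and
$\Psi(x,f)$ are analytic at $x$.

Near $p$ write $\Phi=a+b\Lambda^{3/2}$ and consider the system
\[
z=a(x,z)+b(x,z)Z^3,\qquad Z^2=\Lambda(x,z).
\]
We have $a_z(p)=\Phi_z(p)<1$ and $a_x(p)=\Phi_x(p)>0$. So the first
equation has an analytic solution $z=g(x,Z^3)$ with $g_x(\rho,0)>0$. Put
$\mu=-\rho(\Lambda_x+\Lambda_zg_x)>0$, evaluated at $x=\rho$, $Z=0$. The
second equation then makes $x$ an analytic function of $Z$, with
$1-x/\rho=Z^2/\mu+O(Z^3)$. Taking square roots and inverting, we get $Z$
as a power series $\sqrt\mu\,X+\cdots$.

For real $x$ just below $\rho$, the point $(x,f(x))$ is interior and
solves the system with $Z>0$. It is therefore the solution just found.
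Hence $f=g(x,Z^3)$ and $\Psi(x,f)$ are series in $X$ with no linear term.
\end{proof}

The next lemma replaces the fifth order expansions. In it, $\mathbf z$ is
a vector of variables and $\nabla$ is the gradient with respect to
$\mathbf z$.

\begin{lemma}\label{lem:stat}
Let $\mathbf f(x)$ be a vector of series of type $3/2$ at $\rho$. Let
$W(x,\mathbf z)=a+\tau\Lambda^{5/2}$, where $a,\tau,\Lambda$ are analytic
at $(\rho,\mathbf f(\rho))$ and $\Lambda(x,\mathbf f)=\mu X^2+O(X^3)$
with $\mu>0$. If $\nabla W(x,\mathbf f(x))=0$ for $x$ just below $\rho$,
then $W(x,\mathbf f(x))$ is a series in $X$ with no terms in $X$ or
$X^3$, and the coefficient of $X^5$ is
$\tau(\rho,\mathbf f(\rho))\,\mu^{5/2}$.
\end{lemma}

\begin{proof}
Let $\mathbf e$ be the part of $\mathbf f$ that is even in $X$, so that
$\mathbf f-\mathbf e=O(X^3)$. By stationarity,
$\nabla a=-\nabla(\tau\Lambda^{5/2})=O(X^3)$ at $(x,\mathbf f)$. Taylor's
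formula gives $a(x,\mathbf e)=a(x,\mathbf f)+O(X^6)$. Therefore
\[
W(x,\mathbf f)=a(x,\mathbf e)+\tau(\rho,\mathbf f(\rho))\mu^{5/2}X^5+O(X^6),
\]
and $a(x,\mathbf e)$ is even in $X$.
\end{proof}

\section{Maximal $K_{3,3}$-minor-free graphs}\label{sec:max}

We begin with the structure of maximal graphs, which goes back to
Wagner~\cite{wagner}. We include the proof because of an exceptional
case. A \emph{triangulation} is a maximal planar graph with at least
three vertices, so it is a triangle or is $3$-connected. The only one on
five vertices is $K_5^-$, that is, $K_5$ minus an edge.

\begin{lemma}\label{lem:structure}
A graph with at least three vertices is maximal if and only if it can be
built by repeatedly gluing pieces along edges, where each piece is $K_5$
or a triangulation other than $K_5^-$, and no edge lies in two
triangulations.
\end{lemma}

\begin{proof}
Let $G$ be maximal. It is $2$-connected, since otherwise (S) would let us
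join two components, or two neighbours of a cut vertex in different
blocks. Suppose that $\{a,b\}$ separates $G$ into $G_1$ and $G_2$. Both
$G_i+ab$ are minors of $G$. So by (S), $ab$ is an edge of $G$ and both
$G_i$ are maximal. By induction and (W), $G$ is glued from triangulations
and copies of $K_5$. By (S) again, each piece is maximal, and so is the
union of two pieces sharing an edge. This excludes $K_5^-$. It also
excludes two triangulations sharing an edge, as their union is planar but
not a triangulation.

Conversely, a graph built in this way is $K_{3,3}$-minor-free by (S).
Given nonadjacent vertices $v,v'$, take a shortest sequence of pieces
$Q_1\ni v,\dots,Q_k\ni v'$ in which consecutive pieces share an edge. Let
$G'$ be their union. Its only $2$-cuts are the ends of the shared edges.
Each of these cuts leaves two components, one containing $v$ and the
other $v'$, so $G'+vv'$ is $3$-connected. Either $G'$ is a triangulation
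on at least six vertices, or $k\ge2$ and one of $Q_1,Q_2$ is $K_5$. In
both cases $G'+vv'$ is nonplanar with at least six vertices, and by (W)
it has a $K_{3,3}$ minor.
\end{proof}

The pieces are determined by the graph, being its maximal subgraphs that
are triangles or $3$-connected. Let $\Theta(x,z)$ count the
triangulations other than $K_5^-$. By Tutte~\cite{t62}, rooted
triangulations have ordinary generating function $w^2\theta(1-2\theta)$
by vertices, where $\theta(1-\theta)^3=w$ and $\theta(0)=0$. A labelled
triangulation has $4(3n-6)$ rootings if it has $n\ge4$ vertices, and six
if $n=3$. Since $K_5^-$ has ten labellings,
\begin{equation}\label{eq:h}
\frac{2z}{x^2}\,\Theta_z=h(xz^3),\qquad
h(w)=\frac w2+\frac{\theta(1-2\theta)}2-\frac{3w^3}2 .
\end{equation}

Let $A(x,y)$ count maximal graphs with at least two vertices. Then
$E=2yA_y/x^2$ counts those rooted at an oriented edge with unlabelled
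ends. Let $F$ count the ones whose root lies in no triangulation piece.
Lemma~\ref{lem:structure} gives
\begin{equation}\label{eq:max}
E=F+h(xF^3),\qquad F=ye^u,\qquad u=x^3E^9/6 .
\end{equation}
Indeed, if the root lies in a triangulation, every edge of that piece
carries an $F$-graph. Otherwise the root lies in a set of copies of
$K_5$, and the other nine edges of each copy carry $E$-graphs.

\begin{lemma}\label{lem:A}
The function
\[
W(x,u,E)=\Theta(x,ye^u)+\frac{x^5E^{10}}{120}+\frac{x^2}2\,(ye^u-uE)
\]
is stationary in $(u,E)$ at the solution of \eqref{eq:max}, and its value
there is $A(x,y)$.
\end{lemma}

\begin{proof}
The conditions $W_u=0$ and $W_E=0$ are the first and third equations in
\eqref{eq:max}. So the derivative of the value with respect to $y$ is
just $W_y=x^2E/(2y)=A_y$. Both the value and $A$ vanish at $y=0$.
\end{proof}

Now set $y=1$. Let $w_0=27/256$ and $h_0=59/512-3w_0^3/2$. The equation
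\[
u_0=\frac{w_0^3}{6}\,\bigl(1+h_0e^{-u_0}\bigr)^9
\]
has a unique positive solution, because its right side decreases in
$u_0$.

\begin{theorem}\label{thm:max}
We have $m_n\sim\alpha_m\,n^{-7/2}\rho_m^{-n}\,n!$, where
\[
\rho_m=w_0e^{-3u_0},\qquad
\alpha_m=\frac{\rho_m^2\,\mu_m^{5/2}}{384}\sqrt{\frac6\pi},\qquad
\mu_m=1+\frac{3\rho_mF'(\rho_m)}{F(\rho_m)} .
\]
\end{theorem}

\begin{proof}
Put $w=xz^3$ and $\Lambda=1-w/w_0$. From
$dw/d\theta=(1-\theta)^2(1-4\theta)$ we see that $\theta$ has radius of
convergence $w_0$, that $\theta=\frac14-\sqrt{3\Lambda/32}+\cdots$ is
analytic in $\sqrt\Lambda$, and that
\[
h(w_0)=h_0,\qquad h'(w)=\frac12+\frac1{2(1-\theta)^2}-\frac{9w^2}2 .
\]
So on the curve $\Lambda=0$ the series $h(xz^3)$ has type $3/2$, and
$\Theta=a+\tau\Lambda^{5/2}$ has type $5/2$. Differentiating \eqref{eq:h}
and comparing coefficients of $\sqrt\Lambda$ gives
$45\tau/(2x^2w_0)=-\frac{64}{27}\sqrt{3/32}$. Thus
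$\tau=-\sqrt6\,x^2/720$ on this curve.

The series $F=1+x^3/6+3x^4/2+\cdots$ solves $F=\Phi(x,F)$ with
$\Phi=\exp\bigl(x^3(z+h(xz^3))^9/6\bigr)$. Let $z_0=e^{u_0}$ and
$p=(\rho_m,z_0)$. Then $\Lambda(p)=0$ and $\Phi(p)=z_0$. Since
$u_0<(9/8)^9w_0^3/6<10^{-3}$ and $w_0h'(w_0)<1/6$,
\[
\Phi_z(p)=9u_0\,\frac{z_0+3w_0h'(w_0)}{z_0+h_0}<\frac{27}{2000}<1 .
\]
By Proposition~\ref{prop:fix}, the series $u$, $E$ and $A$ have type
$3/2$ at $\rho_m$, and $\mu=\mu_m$. By Lemmas~\ref{lem:A}
and~\ref{lem:stat}, $A$ has type $5/2$ with $A_5=\tau\mu_m^{5/2}$. Now
apply \eqref{eq:darboux}.
\end{proof}

The arXiv version of \cite{ggnw} states $\rho_m^{-1}\doteq9.49629$ and
$\alpha_m\doteq0.25354\cdot10^{-3}$. It admits $K_5^-$ as a piece
although this graph is not maximal, which changes the growth constant
slightly. Its value of $\alpha_m$ must contain a further slip. With or
without $K_5^-$, the formula above puts $\alpha_m$ within two percent of
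the constant $w_0^2\sqrt{6/\pi}/384\doteq0.40033\cdot10^{-4}$ for
triangulations. We recall that the journal version also excludes $K_5^-$,
and we claim no priority for these corrections.

\section{$K_{3,3}$-minor-free graphs}\label{sec:general}

\subsection{Decomposition and Generating Functions}

By (W) and (S), a graph is $K_{3,3}$-minor-free if and only if each of
its $3$-connected components is planar or $K_5$. These components are
counted by
\[
T(x,z)=T^{\rm pl}(x,z)+P(x,z),\qquad P=q\,x^5z^{10}/120,
\]
where $T^{\rm pl}$ counts $3$-connected planar graphs and $q$ marks
$K_5$. Let $G$, $C$ and $B$ count the arbitrary, connected and
$2$-connected graphs of the class, with the single edge included in $B$.
Put
\[
S(x,z)=\frac{xz^2}{1+xz},\qquad N(x,z)=\frac2{x^2}\,T_z,\qquad H=S+N .
\]
The block decomposition~\cite{hp} and the network decomposition of
Walsh~\cite{walsh} hold for any class defined by its $3$-connected
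components. They state that
\begin{gather}
G=e^C,\qquad C^\bullet=xe^v,\qquad v=B_x(C^\bullet,y),\label{eq:blocks}\\
B_y=\frac{x^2}2\,e^u,\qquad 1+D=(1+y)e^u,\qquad u=H(x,D),\label{eq:nets}
\end{gather}
where $D(x,y)$ counts networks and $D(x,0)=0$.

\begin{lemma}\label{lem:W}
The function
\[
W(x,z,u)=T(x,z)+\frac12\Bigl(\log(1+xz)-xz+\frac{x^2z^2}2\Bigr)
+\frac{x^2}2\bigl((1+y)e^u-1-(1+z)u\bigr)
\]
is stationary at $(z,u)=(D,H(x,D))$, with value $B$. The function
\[
\widetilde W(x,z,v)=B(z,y)+xe^v-zv
\]
is stationary at $(z,v)=(C^\bullet,B_x(C^\bullet,y))$, with value $C$.
\end{lemma}

\begin{proof}
The stationarity conditions are the last two equations in
\eqref{eq:nets} and in \eqref{eq:blocks} respectively. So the first value
has $y$-derivative $x^2e^u/2=B_y$, and it vanishes at $y=0$. The second
has $x$-derivative $e^v=C_x$, and it vanishes at $x=0$.
\end{proof}

Rooted $3$-connected planar maps have ordinary generating function
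$4zT^{\rm pl}_z$, by Whitney's theorem on unique embeddings. The formula
of Mullin and Schellenberg~\cite{ms} for these maps (see
also~\cite[Eq.~(9)]{bgw}) is equivalent to
\begin{equation}\label{eq:ms}
N=\frac12\Bigl(\frac z{1+z}-S-\omega\Bigr)+\frac{2P_z}{x^2},\qquad
\omega=\frac{z(1+U)^2(1+V)^2}{(1+U+V)^3},
\end{equation}
where the power series $U,V$ satisfy $U=xz(1+V)^2$ and $V=z(1+U)^2$.

\subsection{Singular Expansions and Asymptotic Estimates}

For $1/2<t<1$ define
\[
\hat x(t)=\frac{(1-t)^3(3t+1)}{16t^3},\qquad
\hat z(t)=\frac{3t^2}{(1-t)(3t+1)} .
\]
Here $\hat x<1$ decreases and $\hat z$ increases. So
$r(\hat x(t))=\hat z(t)$ defines a decreasing analytic function $r$.

\begin{lemma}\label{lem:T}
Let $\Lambda=1-z/r(x)$. At $(\hat x(t),\hat z(t))$ the series
$T=a+\tau\Lambda^{5/2}$ has type $5/2$, and at this point
\[
\tau=-\frac{3(1-t)^6(1+t)}{40\sqrt2\,(3t+1)^{5/2}},\qquad
\omega=\frac{16t^3}{(3t+1)^2},\qquad
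\omega_z=\frac{16t^2(1-t)^2}{(3t+1)^2}.
\]
\end{lemma}

\begin{proof}
Put $s=(1+V)/(1+U)$. Then $U=xs^2V$, so $V=(s-1)/(1-xs^3)$, and
\[
z=\zeta(x,s):=\frac{(s-1)(1-xs^3)}{(1-xs^2)^2},\qquad
z\omega=\frac{(s-1)^2(1-xs^3)}{s(1-xs)^3}.
\]
The two derivatives with respect to $s$ share the factor
$J=(1-xs^2)^2-4xs(s-1)^2$:
\[
\zeta_s=\frac J{(1-xs^2)^3},\qquad
(z\omega)_s=\chi\,\zeta_s,\qquad
\chi=\frac{(s^2-1)(1-xs^2)^3}{s^2(1-xs)^4}.
\]
Fix $0<x<1$. On $1\le s\le x^{-1/2}$ the function $J$ has negative
derivative and changes sign, so it has one simple zero $s_c$. For
$x=\hat x(t)$ this zero is $s_c=4t/((1-t)(3t+1))$. Indeed, at that point,
with $\delta=(3t-1)(t+1)$,
\[
s-1=\frac{\delta}{(1-t)(3t+1)},\quad 1-xs=\frac\delta{4t^2},\quad
1-xs^2=\frac\delta{t(3t+1)},\quad 1-xs^3=\frac{3\delta}{(3t+1)^2}.
\]
These identities also give $\zeta(x,s_c)=r(x)$ and the stated values of
$\omega$ and $\omega_z=(\chi-\omega)/z$.

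As $s$ runs from $1$ to $s_c$, the value $z$ increases from $0$ to $r(x)$.
Hence $N(x,\cdot)$ is analytic on $[0,r(x))$, and it converges there by
Pringsheim's theorem. Near the endpoint,
$s=s_c-\sqrt{2r\Lambda/|\zeta_{ss}|}+\cdots$ is analytic in
$(x,\sqrt\Lambda)$. So is $z\omega$, and it has no term in $\sqrt\Lambda$
because $(z\omega)_s$ vanishes at $s_c$. Thus $N$ has type $3/2$ and $T$
has type $5/2$.

Finally, by \eqref{eq:ms} the coefficient of $\sqrt\Lambda$ in $zT_{zz}$
equals that in $-x^2\chi/4$. This says that
$15\tau=x^2z\,\chi_s\sqrt{2z/|\zeta_{ss}|}$. The identities above give,
at $s=s_c$,
\[
s\,\zeta_{ss}=-\frac{3t(3t+1)}{(3t-1)^2},\qquad
s\,\chi_s=-\frac{96t^4(1-t^2)}{(3t-1)(3t+1)^3},
\]
and the value of $\tau$ follows.
\end{proof}

Set $y=q=1$ for the rest of this subsection. By \eqref{eq:ms} and
Lemma~\ref{lem:T}, the quantities
\[
\eta(t)=\log(1+z)-H(x,z),\qquad \sigma(t)=(1+z)H_z(x,z),
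\qquad\text{at }(x,z)=(\hat x(t),\hat z(t)),
\]
are elementary functions of $t$.

\begin{lemma}\label{lem:ineq}
On $[3/5,2/3]$ we have $\sigma<1/2$ and $\eta'>0$, and there is a unique
$t_0$ with $\eta(t_0)=\log2$.
\end{lemma}

\begin{proof}
On this interval $x\le7/135$, $xz\le1/20$ and $27/28\le z\le4/3$. So
$2P_z/x^2$ and its $z$-derivative are less than $10^{-3}$, and
$S_z\le2xz\le1/10$. We have
$H=\frac12\bigl(S+z/(1+z)-\omega\bigr)+2P_z/x^2$ and $\omega_z>0$. Hence
\[
\sigma\le\frac73\Bigl(\frac1{20}+\frac1{1000}\Bigr)+\frac1{2(1+z)}<\frac12 .
\]
Since $H_x>0$, it follows that
$\eta'=(1-\sigma)\hat z'/(1+z)-H_x\hat x'>0$.

At $t=3/5$ we have $z<1$ and $H>0$, so $\eta<\log2$. At $t=2/3$ we have
$z=4/3$ and
$H<\frac12\bigl(\frac4{99}+\frac47-\frac{128}{243}\bigr)+10^{-3}<\frac1{20}$,
so $\eta>\log2$.
\end{proof}

Write $R=\hat x(t_0)$ and $D_0=\hat z(t_0)$, and let $\tau<0$ and
$\sigma$ be taken at $t_0$.

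\begin{theorem}\label{thm:main}
We have
\[
g_n\sim\alpha_g\,n^{-7/2}\rho_g^{-n}\,n!,\qquad
c_n\sim\alpha_c\,n^{-7/2}\rho_c^{-n}\,n!,\qquad
b_n\sim\alpha_b\,n^{-7/2}\rho_b^{-n}\,n!,
\]
where $\rho_b=R$, $\rho_c=\rho_g=Re^{-B'(R)}$, and
\[
\alpha_b=\frac{15|\tau|\,\mu_b^{5/2}}{8\sqrt\pi},\qquad
\alpha_c=\frac{\alpha_b}{(1-RB''(R))^{5/2}},\qquad
\alpha_g=\alpha_c\,e^{R-RB'(R)+B(R)},
\]
with $\mu_b=R\,(D'(R)-r'(R))/D_0>0$.
\end{theorem}

\begin{proof}
\emph{$2$-connected graphs.} To obtain an equation with nonnegative
coefficients, substitute $z=\ell/(1-x\ell)$. Then
$S=z-\ell=x\ell^2/(1-x\ell)$. By \eqref{eq:nets}, the series
$L=D/(1+xD)=1+x+\cdots$ of non-series networks solves $L=\Phi(x,L)$,
where
\[
\Phi(x,\ell)=(1+y)e^{S+N}-1-S .
\]
This series has nonnegative coefficients, and $\Phi(0,\ell)=y$. By
Lemma~\ref{lem:T} it has type $3/2$ at the point $p$ corresponding to
$(x,z)=(R,D_0)$. The difference $\ell-\Phi=1+z-(1+y)e^H$ vanishes at $p$,
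and its $z$-derivative there is $1-\sigma>0$. Since $z$ increases with
$\ell$, we get $\Phi_\ell(p)<1$.

By Proposition~\ref{prop:fix}, the series $D$, $u$ and $B=W(x,D,u)$ have
type $3/2$ at $R$, and $\mu=\mu_b$. By Lemmas~\ref{lem:W}
and~\ref{lem:stat}, $B$ has type $5/2$ with $B_5=\tau\mu_b^{5/2}$.

\emph{Connected graphs.} We first bound $B''(R)$. A block with $n$
vertices and $m$ edges satisfies $n(n-1)\le m(m+1)$. Hence
$x^2B_{xx}\le B_{yy}+2B_y$ at $y=1$. Differentiating \eqref{eq:nets} with
respect to $y$ and letting $x$ increase to $R$ gives
\[
B_y=\frac{R^2(1+D_0)}4\le\frac{7R^2}{12},\qquad
B_{yy}=\frac{\sigma}{2(1-\sigma)}\,B_y\le\frac{B_y}2 .
\]
Thus $B''(R)<2$, and $RB''(R)<14/135<1$.

The series $C^\bullet=x+x^2+\cdots$ solves $C^\bullet=\Phi(x,C^\bullet)$
with $\Phi=xe^{B'(z)}$. Take $p=(\rho_c,R)$ and $\Lambda=1-z/R$. Then
$\Phi(p)=R$ and $\Phi_z(p)=RB''(R)<1$. By Proposition~\ref{prop:fix}, the
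series $C^\bullet$, $v$ and $C=B(C^\bullet)+C^\bullet(1-v)$ have type
$3/2$ at $\rho_c$, and $\mu=1/(1-RB''(R))$. Lemma~\ref{lem:stat}, applied
to $\widetilde W$, shows that $C$ has type $5/2$ with $C_5=B_5\mu^{5/2}$.

\emph{All graphs.} The series $G=e^C$ has type $5/2$ with
$G_5=e^{C(\rho_c)}C_5$, and $C(\rho_c)=B(R)+R-RB'(R)$. The three
estimates now follow from \eqref{eq:darboux}.
\end{proof}

Taking $P=0$, the same proof gives the estimates of \cite{bgw,gn} for
planar graphs.

\subsection{Structural Properties}

For real $(y,q)$ near $(1,1)$, define $t_0$ by $\eta(t_0)=\log(1+y)$. As
$\eta'>0$, both $t_0$ and $\rho(y,q)=Re^{-B_x(R,y)}$ are analytic in
$(y,q)$.

\begin{theorem}\label{thm:clt}
In a uniformly random $K_{3,3}$-minor-free graph on $n$ vertices, or a
random connected one, let $\xi_n$ be the number of edges or the number of
$3$-connected components isomorphic to $K_5$. Let
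$\varphi(\varepsilon)$ be $-\log\rho(e^\varepsilon,1)$ or
$-\log\rho(1,e^\varepsilon)$ respectively. Then $\xi_n$ is asymptotically
normal, with mean $\sim\kappa n$ and variance $\sim\lambda n$, where
$\kappa=\varphi'(0)$ and $\lambda=\varphi''(0)>0$.
\end{theorem}

\begin{proof}
The strict inequalities used for Theorem~\ref{thm:main} persist near
$(1,1)$. We check that \eqref{eq:darboux} is uniform there. The local
expansions come from the implicit function theorem, so they hold for
$|X|$ below a fixed bound and have analytic coefficients.

For the rest of the circle, consider the solution $f$ in either
application of Proposition~\ref{prop:fix}. The terms of the series
$f(\rho)$ are nonnegative. They and their sum $z_0$ are continuous in
$(y,q)$, so by Dini's theorem the series converges locally uniformly.
Thus $f$ is jointly continuous on the closed disc. By implicit
differentiation, so are its derivatives away from $\rho$. The bound on
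four derivatives behind \eqref{eq:darboux} is therefore uniform.

It follows that, uniformly for small real $\varepsilon$,
\[
\mathbb E\,e^{\varepsilon\xi_n}
=\bigl(\gamma(\varepsilon)+O(n^{-1/2})\bigr)\,
e^{n(\varphi(\varepsilon)-\varphi(0))},
\]
where $\gamma$ is continuous and $\gamma(0)=1$. So the moment generating
function of $(\xi_n-\kappa n)/\sqrt n$ tends to $e^{\lambda s^2/2}$ at
every real $s$. This gives convergence in distribution~\cite{curtiss},
and also convergence of moments.

To see that $\lambda>0$, condition on the vertex sets of the blocks. The
blocks are then independent and uniform, and $\xi_n$ is a sum over them.
A block on five vertices may be a cycle or $K_5$, so it adds a fixed
positive amount to the conditional variance. Counting copies of $K_5$
attached at one vertex shows that the expected number of such blocks is
at least $\frac15\binom n4(n-4)g_{n-4}/g_n\sim n\rho_g^4/120$. The same
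holds with $c_n$ in place of $g_n$. Hence the variance is at least linear
in $n$.
\end{proof}

For edges we find $\kappa\doteq2.21338$ and $\lambda\doteq0.4304$, in
agreement with \cite{ggnw}. For $K_5$ we find
$\kappa\doteq0.9094\cdot10^{-4}$ and $\lambda\doteq0.9095\cdot10^{-4}$.
The arXiv version of \cite{ggnw} has $0.92391\cdot10^{-4}$ and
$0.92440\cdot10^{-4}$. We recover the first of these numbers if $B'(R)$
is allowed to depend on $q$ only through $t_0$.

\section{Graphs not containing $K_{3,3}^+$ as a minor}\label{sec:plus}

Seymour's splitter theorem~\cite{seymour} concerns a $3$-connected graph
$Q$ that is not a wheel. It implies that a $3$-connected graph having $Q$
as a proper minor also has a minor obtained from $Q$ by adding an edge,
or by splitting a vertex of degree at least four. As $K_{3,3}$ is cubic,
this and (W) show that the $3$-connected $K_{3,3}^+$-minor-free graphs
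are the planar ones, $K_5$ and $K_{3,3}$. The graph $K_{3,3}^+$ is
$3$-connected, so the class is again defined by its $3$-connected
components.

\begin{theorem}
Theorem~\ref{thm:main} holds for $K_{3,3}^+$-minor-free graphs, with
$P=x^5z^{10}/120+x^6z^9/72$. In this case
$\rho_g^{-1}=\rho_c^{-1}\doteq27.22948$ and $\rho_b^{-1}\doteq26.18672$.
\end{theorem}

\begin{proof}
The new monomial counts the ten labellings of $K_{3,3}$. We used only
that $P$ is a polynomial with nonnegative coefficients divisible by
$x^4z$, together with the two bounds by $10^{-3}$ in
Lemma~\ref{lem:ineq}. These bounds still hold.
\end{proof}

\appendix
\section{Appendix}

Here we reduce all constants to elementary functions of $u_0$ and $t_0$.
The proofs above do not use this. Decimal values in this paper are
ordinary numerical evaluations of these formulas, without certified error
bounds.

For maximal graphs put $F_0=e^{u_0}$, $E_0=F_0+h_0$ and
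$\beta=w_0h'(w_0)=25w_0/18-9w_0^3/2$. Differentiating \eqref{eq:max}
gives
\[
\mu_m=\frac{E_0+9u_0h_0}{E_0-9u_0(F_0+3\beta)} .
\]
Numerically, $u_0\doteq5.14207\cdot10^{-4}$ and $\mu_m\doteq1.006426$.

For the other classes, differentiating \eqref{eq:nets} gives
\[
\mu_b=-\frac{R\,(1+D_0)\,\eta'(t_0)}{D_0\,(1-\sigma)\,\hat x'(t_0)}
=\frac{RD'(R)}{D_0}+\frac2{3(1+t_0)} .
\]
The value $B(R)$ is given by Lemma~\ref{lem:W}. By stationarity, with
$x=R$, $z=D_0$ and $u=H(R,D_0)$,
\begin{align*}
B'(R)&=T_x+\frac{xzS}2+x\bigl(z-(1+z)u\bigr),\\
B''(R)&=T_{xx}+\frac{z^2S_z}2+z-(1+z)u+\frac{(1-\sigma)(RD'(R))^2}{2(1+z)} .
\end{align*}
To evaluate $T$, note the partial fraction expansion
\[
\omega\,\zeta_s=-\frac1s-\frac{4s}{1-xs^2}-\frac{1-4x+x^2}{x(1-xs)}
-\frac{(1-x)(2-x)}{x(1-xs)^2}+\frac{3(1-x)^2}{x(1-xs)^3}.
\]
With the abbreviations
\[
m=\frac{x(s-1)}{1-xs},\qquad
I_1=z-\frac{z^2}2+\log\frac s{1+z},\qquad I_2=\log\frac{1-xs^2}{1-x},
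\]
it yields
\begin{align*}
4T^{\rm pl}&=xz-\log(1+xz)+x^2I_1-2xI_2+(1-4x+x^2)\log(1+m)-(1+x)m-\tfrac32m^2,\\
4T^{\rm pl}_x&=S+2xI_1-2I_2-(4-2x)\log(1+m)
-\frac{xs(s-1)(2-3x+2x^2s-xs^2)}{(1-xs)^3}.
\end{align*}
The value of $T_{xx}$ follows by differentiating along the curve
$(\hat x,\hat z)$, using
\[
\frac{dT_x}{dt}=T_{xx}\hat x'+\Bigl(xN+\frac{x^2N_x}2\Bigr)\hat z',\qquad
\frac{dN}{dt}=N_x\hat x'+N_z\hat z' .
\]
For $K_{3,3}$-minor-free graphs with $y=q=1$ we obtain
\begin{align*}
t_0&\doteq0.62637968, & R&\doteq0.03818749, & D_0&\doteq1.094217,\\
\sigma&\doteq0.21073, & \tau&\doteq-1.66799\cdot10^{-5}, & \mu_b&\doteq0.53577,\\
T&\doteq2.2053\cdot10^{-7}, & T_x&\doteq2.7289\cdot10^{-5}, & T_{xx}&\doteq3.550\cdot10^{-3},\\
B(R)&\doteq7.39560\cdot10^{-4}, & B'(R)&\doteq0.03904828, & B''(R)&\doteq1.05200 .
\end{align*}

\end{document}
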